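\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\restr}{\upharpoonright}
\newcommand{\cone}{\mathcal{L}}
\newcommand{\lep}{\leq^{+}}
\newcommand{\les}{\leq_{*}}

\begin{document}
\title{Uniformly computable lower cones in the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmpalias and Li proved that a computably enumerable set $A$ is $K$-trivial
exactly when the halting problem can list the cone $\{X\mid X\leq_K A\}$.
We extend this equivalence to every set whose Turing degree is reached by
finitely many relative enumerations. If $A$ merely computes a nontrivial set of
this kind, or a completion of Peano arithmetic, then any $\Sigma^0_2$ oracle
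that lists the cone can list all $\Delta^0_2$ sets. For arbitrary sets the
equivalence fails: the halting problem lists the cone of a sparse code of a
Martin-L\"of random set $R$ if and only if $R$ is $\Delta^0_2$ and low$_2$.
One form of it needs no hypothesis: a set is $K$-trivial if and only if joining
with it preserves the property of having a cone that the halting problem can list.
\end{abstract}
\maketitle

\section{Introduction}
The reducibility $\leq_K$ of Downey, Hirschfeldt and LaForte \cite{DHL} compares
sets by the prefix-free complexity of their initial segments. Its least degree
consists of the $K$-trivial sets, and one way to ask how far a set lies from this
degree is to ask how many sets lie below it. For sets of low complexity
cardinality is a coarse measure, since their lower cones are often countable
\cite{BV} (see \cite{BLiu} for recent work on this matter). Barmpalias and Li
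\cite{BL} used an effective measure instead. They showed that a computably
enumerable (c.e.) set is $K$-trivial precisely when the halting problem can list
its lower cone.

We strengthen their theorem with respect to:
\begin{itemize}
\item[(i)] its hypothesis, which we replace by a condition on what the set computes;
\item[(ii)] its conclusion, which we extend to stronger oracles and, for c.e.\ sets,
from the cone to the degree.
\end{itemize}
We also show that the hypothesis cannot simply be deleted. For sparse codes of
random sets the exact criterion for a listable cone is that the set be
$\Delta^0_2$ and low$_2$. These examples in turn give a characterization of
$K$-triviality that is valid for all sets.

Section \ref{se:back} collects the facts that we need. Section \ref{se:results}
states the results and relates them to earlier work. The two main arguments are
given in Sections \ref{se:large} and \ref{se:small}. Section \ref{se:appl} applies
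them to joins, to the difference hierarchy and to generic sets.

\section{Background on complexity and uniform computability}\label{se:back}
General references for this section are \cite{DH,Nbook}.

\subsection{Complexity and randomness}
We write $K$ for prefix-free complexity, $K_s$ for its approximation from above at
stage $s$, and $\lep$ for inequality up to an additive constant. The symbols
$\preceq$ and $\prec$ denote the prefix relation, and $\lambda$ is the empty string.
We have $X\leq_K A$ if $K(X\restr_n)\lep K(A\restr_n)$, and we put
$\cone(A)=\{X\mid X\leq_K A\}$. A set $A$ is \emph{$K$-trivial along $L$} if
$K(A\restr_n)\lep K(n)$ for $n\in L$, and \emph{$K$-trivial} if this holds with
$L=\mathbb{N}$. `Random' means Martin-L\"of random.

Symmetry of information says that $K(x,v)=K(v)+K(x\mid v,K(v))+O(1)$. Applying it
to $(x,v)$, to $(y,v)$ and to $((x,y),v)$ gives the well known inequality
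\begin{equation}\label{eq:basic}
K(x,v,y)\lep K(v,y)+K(x,v)-K(v).
\end{equation}
It also gives $\sum_\eta 2^{-K(\eta,\rho)}=O(2^{-K(\rho)})$. The ample excess lemma
of Miller and Yu \cite{MY} states that
$\sum_{\rho\prec R}2^{|\rho|-K(\rho)}<\infty$ for random $R$. Hence
\begin{equation}\label{eq:ample}
\sum_{\rho\prec R}\ \sum_{\eta}2^{|\rho|-K(\eta,\rho)}<\infty
\qquad\text{for every random $R$.}
\end{equation}
A \emph{request} $\langle x,\ell\rangle$ has weight $2^{-\ell}$. By the
Kraft--Chaitin theorem, $K(x)\lep\ell$ for the members of a c.e.\ set of requests
of finite weight. If $Q_1,Q_2,\dots$ are uniformly c.e.\ sets of requests, each of
weight at most $1$, it follows that $K(x)\lep \ell+2\log d$ for
$\langle x,\ell\rangle\in Q_d$, with a constant independent of $d$.

We use the following results of Nies and Hirschfeldt \cite{N}. If $Z$ is $K$-trivial
then $K^Z=K+O(1)$, every set computable from $Z$ is $K$-trivial, and $Z$ is
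\emph{superlow}, that is, $Z'\leq_{tt}\emptyset'$.

\subsection{Lists and degrees}
A class is \emph{uniformly computable in $Y$}, or \emph{listed by $Y$}, if it is
contained in a family $(X_i)$ for which $(i,n)\mapsto X_i(n)$ is $Y$-computable.
For the class $\cone(A)$ and $Y=\emptyset'$ it makes no difference whether we ask
for containment or equality. Indeed, containment gives $A\leq_T\emptyset'$, and for
each $i,c$ we can copy $X_i$ until $K(X_i\restr_n)\leq K(A\restr_n)+c$ fails and
write zeros from then on.

Martin's theorem \cite{Ma}, relativized, says that for $C\leq_T Y$ we have
$C''\leq_T Y'$ if and only if some $Y$-computable function dominates all
$C$-computable functions. Using such a function as a time bound, $Y$ lists the
$C$-computable sets \cite{J}. A set $C$ is \emph{low$_2$} if $C''\leq_T\emptyset''$.

A set has \emph{finite CEA degree} if it is Turing equivalent to some $Z_n$, where
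$Z_0=\emptyset$ and $Z_{i+1}=Z_i\oplus W_i$ with $W_i$ c.e.\ in $Z_i$. This covers
all sets of c.e.\ degree and, by \cite{JS}, all sets of $n$-c.e.\ degree. A set has
\emph{PA degree} if it computes a $\{0,1\}$-valued function $V$ such that
$V(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined.

\subsection{Sparse codes}
A \emph{sparse code} of $V$ is a set $\{h(k)\mid k\in V\}$, where $h$ is computable
and increasing and $h(k)\geq 2^{k+1}$. It has the same truth-table degree as $V$.
We also write
\[
X\les V\iff K(X\restr_n,V\restr_n)\lep K(V\restr_n).
\]
This relation implies $X\leq_K V$, and it is transitive by \eqref{eq:basic}.

\begin{lem}\label{le:sparse}
Let $S$ be a sparse code of $V$. Then $S$ is $K$-trivial along an infinite
$V$-computable set, and $X\leq_K S$ implies $X\les V$.
\end{lem}
\begin{proof}
Let $\#\sigma$ be the number with binary expansion $1\sigma$, and let
$n=\#(V\restr_k)$. Then $k\leq n<h(k)$, so $S\restr_n$ can be computed from $n$ and
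$K(S\restr_n)\lep K(n)$. If $X\leq_K S$ then
\[
K(X\restr_k,V\restr_k)\lep K(X\restr_n)\lep K(n)\lep K(V\restr_k).\qedhere
\]
\end{proof}
\noindent
We claim no novelty for this lemma. Coding a prefix into a length is a standard
device, and Wang \cite{W} has recently described the lower cones of sparse codes
and related them to a strong reducibility.

\section{Measuring the lower cone of a set}\label{se:results}
Our starting point is the following result.

\begin{thm}[Barmpalias and Li \cite{BL}]\label{th:BL}
For a c.e.\ set $A$, each of these conditions implies the others:
\begin{itemize}
\item[(a)] $A$ is $K$-trivial;
\item[(b)] $X\leq_{tt}\emptyset'$ for all $X\in\cone(A)$;
\item[(c)] $\cone(A)$ is uniformly computable in $\emptyset'$.
\end{itemize}
\end{thm}
\noindent
We keep the labels (a), (b), (c) throughout. The implications
(a)$\Rightarrow$(b)$\Rightarrow$(c) hold for every set, the first by \cite{N} and
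the second because $\emptyset'$ lists the sets that are truth-table reducible to it.

\subsection{Large cones}
Condition (a) depends only on the Turing degree of $A$, whereas $\cone(A)$ varies
within a degree.
\begin{equation}\label{eq:q1}
\parbox{10cm}{Is computational power alone enough to make a cone large, and
how large does the cone become?}
\end{equation}

\begin{thm}\label{th:large}
Suppose that $A$ has PA degree, or computes a set of finite CEA degree which is
not $K$-trivial. Then:
\begin{itemize}
\item[(i)] some member of $\cone(A)$ computes $\emptyset'$;
\item[(ii)] every $\Sigma^0_2$ set $Y$ which lists $\cone(A)$ satisfies
$Y\geq_T\emptyset'$ and $Y'\geq_T\emptyset'''$, and so lists all $\Delta^0_2$ sets.
\end{itemize}
If in addition $A$ is c.e.\ then \textup{(ii)} holds with
$\{X\mid X\equiv_K A\}$ in place of $\cone(A)$.
\end{thm}
\noindent
The cone of a c.e.\ set consists of $\Delta^0_2$ sets \cite{BV}. So the conclusion
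of (ii) is optimal: the $\Sigma^0_2$ oracles that list the cone, or the degree, of
a nontrivial c.e.\ set are exactly those that list all $\Delta^0_2$ sets. Taking
$Y=\emptyset'$ we obtain the following extension of Theorem \ref{th:BL}.

\begin{coro}\label{co:cea}
For every set $A$ of finite CEA degree, \textup{(a)}, \textup{(b)} and
\textup{(c)} are equivalent, and they hold exactly when no member of $\cone(A)$
computes $\emptyset'$. A c.e.\ set is $K$-trivial if and only if its $K$-degree
is uniformly computable in $\emptyset'$.
\end{coro}

The closest earlier result is due to Barmpalias \cite{B}, who proved clause (i) for
c.e.\ sets. He also showed that every nontrivial left-c.e.\ real has a nontrivial
c.e.\ set in its cone, which extends (i) and Theorem \ref{th:BL} to these reals.
We use his theorem in our proof. Since $\leq_T$ does not imply $\leq_K$, an
additional step is needed to carry it along arbitrary Turing reductions. We do not
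use Theorem \ref{th:BL} itself.

\subsection{Small cones}
The strongest conceivable form of Theorem \ref{th:BL} would make no assumption
on $A$.
\begin{equation}\label{eq:q2}
\parbox{10cm}{Must a set be $K$-trivial if the halting problem lists its cone?
If not, what lowness property must it have?}
\end{equation}

\begin{thm}\label{th:small}
Let $A$ be any set.
\begin{itemize}
\item[(i)] If $A$ satisfies \textup{(c)} then every member of $\cone(A)$ is
$\Delta^0_2$ and low$_2$.
\item[(ii)] Suppose that $A$ is $K$-trivial along an infinite set which is c.e.\ in
a random set $R$. Then $X\leq_{tt}R'$ for all $X\in\cone(A)$. If moreover $R$ is
$\Delta^0_2$ and low$_2$ then $A$ satisfies \textup{(c)}.
\end{itemize}
\end{thm}
\noindent
By Lemma \ref{le:sparse} the two clauses meet on the sparse codes of random sets.
These codes compute random sets, so none of them is $K$-trivial.

\begin{coro}\label{co:random}
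A sparse code of a random set $R$ satisfies \textup{(c)} if and only if $R$ is
$\Delta^0_2$ and low$_2$. It satisfies \textup{(b)} if $R$ is superlow.
\end{coro}
\noindent
Superlow random sets exist, so (b) does not imply (a). A $\Delta^0_2$ Demuth random
set is low and is not truth-table reducible to $\emptyset'$
\cite[Section 3.6]{Nbook}, so (c) does not imply (b). Moreover, every $\Sigma^0_2$
set above $\emptyset'$ is Turing equivalent to the jump of a $\Delta^0_2$ random
set \cite{DoM}. Hence the jumps of the sets with (c) occupy exactly the degrees of
the jumps of the low$_2$ $\Delta^0_2$ sets, and low$_2$ is optimal in
Theorem \ref{th:small}(i).

The proof of Theorem \ref{th:small}(ii) is a form of the decanter and golden run
method of \cite{DHNS,N}, close in spirit to the game presentation of Bienvenu and
Shen \cite{BS}. The method is run with oracle $R$, and a plain relativization would
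only give a list computable in $R'$. To reach $\emptyset'$ when $R$ is not low, we
arrange that the responses to our requests are enumerated without an oracle.

Although they refute the unrestricted form of Theorem \ref{th:BL}, the sets of
Corollary \ref{co:random} are enough to detect every failure of $K$-triviality.

\begin{thm}\label{th:join}
An arbitrary set $A$ is $K$-trivial if and only if $A\oplus B$ satisfies
\textup{(c)} whenever $B$ does.
\end{thm}
\noindent
Corollary \ref{co:cea} says that for sets of finite CEA degree the single test
$B=\emptyset$ suffices. We do not have a characterization of (c) itself for all
sets. In particular, we do not know whether the converse of
Theorem \ref{th:small}(i) holds.

\section{Proof of Theorem \ref{th:large}}\label{se:large}
We work with $\les$ rather than $\leq_K$. First we show that information passes
along Turing reductions, and that a list of a cone yields a dominating function.
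Then we place the halting problem in the cone.

\subsection{Transfer along a Turing reduction}
\begin{lem}\label{le:transfer}
If $X\les V$ and $V\leq_T A$, then $X\leq_T C$ for some $C\les A$.
\end{lem}
\begin{proof}
Let $\Phi^A=V$ and $k_0=0$. Let $k_{n+1}=k_n+1$ if $\Phi^{A\restr_{n+1}}(k_n)$ halts
within $n+1$ steps, and $k_{n+1}=k_n$ otherwise. Then $k_n\to\infty$, and
$k_0,\dots,k_n$ and $V\restr_{k_n}$ can be computed from $A\restr_n$. Define
\[
(C(2n),C(2n+1))=
\begin{cases}
(1,X(k_n)) & \text{if $k_{n+1}>k_n$;}\\
(0,0) & \text{otherwise.}
\end{cases}
\]
The pairs that begin with $1$ list the bits of $X$ in order, so $X\leq_T C$.
Put $x=X\restr_{k_n}$, $v=V\restr_{k_n}$ and $y=A\restr_n$. We can compute
$C\restr_n$ from $x$ and $y$, and $K(x,v)\lep K(v)$. So \eqref{eq:basic} gives
\[
K(C\restr_n,y)\lep K(x,v,y)\lep K(v,y)\lep K(y).\qedhere
\]
\end{proof}

\subsection{Lists and domination}
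Jockusch \cite{J} related lists of all the $C$-computable sets to domination. The
next lemma needs only a list of those whose first $n$ bits are determined by
$C\restr_n$ and one further bit.

\begin{lem}\label{le:dom}
If $Y$ is c.e.\ in $C$ and lists $\{X\mid X\les C\}$, then $C\leq_T Y$ and
$C''\leq_T Y'$.
\end{lem}
\begin{proof}
Let $X_i(p)=\Gamma^Y(i,p)$ be the list. It includes $C$, so $C\leq_T Y$. Let $Y_s$
be the part of $Y$ enumerated in $s$ steps with oracle $C\restr_s$. Let
$X_i(p)[s]$ be $\Gamma^{Y_s}(i,p)$ if this halts within $s$ steps with output $0$
or $1$, and $0$ otherwise. Since $Y$ can find a stage at which $Y_s$ is correct
below a given use, there is a nondecreasing $g\leq_T Y$ such that
\[
X_i(p)[s]=X_i(p)\qquad\text{whenever $i,p\leq x$ and $s\geq g(x)$.}
\]
By Martin's theorem it suffices to show that $g\circ g$ dominates every total
function $f=\Psi^C$.

Let $p_0=0$, and let $p_{j+1}$ be the least $s>p_j$ such that for all $x\leq p_j$
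the computation $\Psi^{C\restr_s}(x)$ halts within $s$ steps with value less than
$s$. We define a subset $X$ of $\{p_j\mid j\in\mathbb{N}\}$ by recursion. Given
$X\restr_{p_j}$, look for the least $i\leq p_j$ such that $X_i(p)[p_{j+1}]=X(p)$
for all $p<p_j$, and set
\[
X(p_j)=1-X_i(p_j)[p_{j+1}].
\]
If there is no such $i$, set $X(p_j)=0$. From $C\restr_n$ we can compute the list
of all $p_j\leq n$, and the value $X(p_j)$ for all but the last of them. So at most
one bit of $X\restr_n$ is missing, and $X\les C$.

Let $i$ be least with $X=X_i$. For all large $j$ we have $i\leq p_j$, and
$X\restr_{p_j}\neq X_{i'}\restr_{p_j}$ for every $i'<i$. If $p_{j+1}\geq g(p_j)$
for such a $j$, the definition of $X(p_j)$ selects $i$ and makes
$X(p_j)\neq X_i(p_j)$, which is impossible. So $p_{j+1}<g(p_j)$ for all large $j$.
Consequently, if $x$ is large and $p_j\leq x<p_{j+1}$, then
\[
f(x)<p_{j+2}<g(p_{j+1})\leq g(g(p_j))\leq g(g(x)).\qedhere
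\]
\end{proof}

\subsection{Coding the halting problem}
Barmpalias \cite[Theorem 1.1]{B} proved that for every c.e.\ set $S$ which is not
$K$-trivial there is a c.e.\ set $B\equiv_T\emptyset'$ with $B\leq_K S$. We use
this theorem relativized to an oracle $Z$.
\begin{equation}\label{eq:barm}
\parbox{10.5cm}{If $S$ is c.e.\ in $Z$ and $K^Z(S\restr_n)-K^Z(n)$ is not bounded
above, there is a set $B$ with $B\oplus Z\equiv_T Z'$ and
$K^Z(B\restr_n)\lep K^Z(S\restr_n)$.}
\end{equation}

\begin{lem}\label{le:cea}
If $V$ is c.e.\ in a $K$-trivial set and is not itself $K$-trivial, then some
$X\les V$ computes $\emptyset'$.
\end{lem}
\begin{proof}
Let $V$ be c.e.\ in the $K$-trivial set $Z$, and let $S$ be a sparse code of $V$.
Then $S$ is c.e.\ in $Z$, and it is not $K$-trivial because it computes $V$. Since
$K^Z=K+O(1)$, we may apply \eqref{eq:barm}. The set $X=B\oplus Z$ computes
$\emptyset'$ and
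\[
K(X\restr_n)\lep K^Z(X\restr_n)\lep K^Z(B\restr_n)\lep K(S\restr_n).
\]
Hence $X\les V$ by Lemma \ref{le:sparse}.
\end{proof}

For PA degrees we adapt an idea of Levin \cite{Le}: by defining diagonal values we
can steer $V$ away from most of the descriptions seen so far.

\begin{lem}\label{le:pa}
If $V$ is $\{0,1\}$-valued and $V(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is
defined, then some $X\les V$ computes $\emptyset'$.
\end{lem}
\begin{proof}
By the recursion theorem we control $\varphi_e(e)$ for all $e$ in an infinite
computable set. Divide this set into consecutive blocks $I_0,I_1,\dots$ with
$|I_i|=i+1$, and let $X=\{\max I_i\mid i\in\emptyset'\}$. We enumerate
$\emptyset'$ and the halting computations of the universal prefix-free machine
$U$, one event at a time. To \emph{serve} a program $q$ with $U(q)=\sigma$ is to
issue the request $\langle(\xi,\sigma),|q|\rangle$, where $\xi$ is the current
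approximation to $X\restr_{|\sigma|}$. Each program is served when it halts.

When $i$ enters $\emptyset'$, consider the programs that have already halted with
an output of length greater than $\max I_i$. Classify them by the restriction of
the output to $I_i$. For some $\pi:I_i\to\{0,1\}$ the corresponding class, which may
be empty, has weight at most $2^{-i-1}$. Define $\varphi_e(e)=1-\pi(e)$ for
$e\in I_i$, put $\max I_i$ into $X$, and serve the programs of this class again.
Note that $V$ agrees with $\pi$ on $I_i$.

The requests have total weight at most $1+\sum_i2^{-i-1}=2$. A shortest program for
$V\restr_n$ is served when it halts, and again at every later change of
$X\restr_n$. Hence $K(X\restr_n,V\restr_n)\lep K(V\restr_n)$.
\end{proof}

\subsection{Conclusion of the proof}
Let $A$ be as in Theorem \ref{th:large}. Then $A$ computes a set $V$ to which
Lemma \ref{le:cea} or Lemma \ref{le:pa} applies. In the CEA case, take for $V$ the
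first term of $Z_0,\dots,Z_n$ which is not $K$-trivial. By Lemma \ref{le:transfer}
there is $C\les A$ with $C\geq_T\emptyset'$. This proves (i).

Suppose that a $\Sigma^0_2$ set $Y$ lists $\{X\mid X\les A\}$. Then $Y$ is c.e.\ in
$C$, and by transitivity it lists $\{X\mid X\les C\}$. Lemma \ref{le:dom} gives
$Y\geq_T C\geq_T\emptyset'$ and $Y'\geq_T C''\geq_T\emptyset'''$. Since $\les$
implies $\leq_K$, this proves (ii).

Finally suppose that $A$ is c.e. For $X\les A$, let $\widehat X$ be the sequence
whose $j$th block of four bits consists of $X(j)$ followed by the number
$|A\cap[4j,4j+4)|$, written with three bits. Given at most three extra bits for an
incomplete block, we can compute $\widehat X\restr_n$ from
$(X\restr_n,A\restr_n)$. With as many extra bits we can compute $A\restr_n$ from
$\widehat X\restr_n$, by enumerating $A$ until each complete block has the stated
number of elements. Thus $\widehat X\equiv_K A$. As $X(j)=\widehat X(4j)$, an
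oracle that lists the $K$-degree of $A$ also lists $\{X\mid X\les A\}$, and the
previous paragraph applies. This proves Theorem \ref{th:large}.

\section{Proof of Theorem \ref{th:small}}\label{se:small}
For (i), suppose that $A$ satisfies (c) and $C\leq_K A$. Then $\emptyset'$ lists
$\{X\mid X\les C\}$, so $C\leq_T\emptyset'$ and $C''\leq_T\emptyset''$ by
Lemma \ref{le:dom}.

For (ii), fix a random set $R$ and a c.e.\ operator $W$ such that $W^R$ is infinite
and $A$ is $K$-trivial along $W^R$. Let $X\leq_K A$. Then $X$ is also $K$-trivial
along $W^R$. By \eqref{eq:basic} with $x=X\restr_n$, $v=n$ and $y=\rho$, there is a
constant $c_1$ such that
\begin{equation}\label{eq:resp}
K(X\restr_n,\rho)\leq K(n,\rho)+c_1
\qquad\text{for all $n\in W^R$ and all strings $\rho$.}
\end{equation}

\subsection{The model}
The construction has an oracle $Z$ and a parameter $d\geq1$. It does not refer to
$X$. Put $k=4^d$ and $\varepsilon_\sigma=2^{-2|\sigma|-1}/k$, so that
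$\sum_\sigma\varepsilon_\sigma=1/k$.

A \emph{ticket} is a triple $(\rho,n,r)$. It has \emph{length} $n$ and
\emph{weight} $2^{-r}$, and $\rho$ records the part of the oracle that was
available when it was issued. A \emph{candidate} for this ticket is a string $\eta$
of length $n$ with
\[
K(\eta,\rho)\leq|\rho|+r+d.
\]
The candidates for a given ticket can be enumerated without an oracle. A
\emph{pile} is a finite set of tickets, and its weight is the sum of their weights.

When $Z=R$ and $d$ is large, every ticket will have a prefix of $X$ among its
candidates. On the other hand, \eqref{eq:ample} rules out a heavy pile in which
every ticket has $k$ candidates. We try to build such a pile, and recover $X$ from
the place where the attempt stalls.

\subsection{Construction of the piles}
For $1\leq j\leq k$ the procedure $P_j(\tau,\alpha)$ takes a string $\tau$ and a
\emph{goal} $\alpha$, which is a negative power of $2$. A run of
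$P_1(\tau,\alpha)$ has two steps.
\begin{itemize}
\item[(1)] Wait for a stage $s$ at which some $n$ with $|\tau|\leq n\leq s$ has
been enumerated into $W^{Z\restr_s}$ within $s$ steps and is not the length of an
earlier ticket. For the least such $n$, issue the ticket $(Z\restr_s,n,r)$ with
$2^{-r}=\alpha$.
\item[(2)] Wait until this ticket has a candidate that extends $\tau$. Then
\emph{return} the pile consisting of this ticket.
\end{itemize}
A run of $P_{j+1}(\tau,\alpha)$ keeps a \emph{score}, initially $0$. For each
$\sigma\succeq\tau$ it has a \emph{loop}, which repeats the following two steps.
\begin{itemize}
\item[(1)] Call a new run of $P_j(\sigma,\alpha\varepsilon_\sigma)$.
\item[(2)] Wait until that run has returned a pile, and every ticket in the pile
has a candidate that extends $\tau$ but not $\sigma$. Then \emph{accept} the pile
and add $\alpha\varepsilon_\sigma$ to the score.
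\end{itemize}
As soon as the score is at least $\alpha$, the run stops and returns the union of
the piles that it has accepted. At that moment all unfinished runs that it has
called, directly or indirectly, are \emph{cancelled}. A pile that has been returned
to a loop and not yet accepted is said to be \emph{waiting}.

At stage $0$ we call $P_k(\lambda,1/4)$. At stage $s>0$ the runs that were called
at earlier stages, and have neither returned nor been cancelled, take turns in the
order in which they were called. A run of $P_1$ performs its next step if it can.
In any other run, each loop with $|\sigma|\leq s$ performs its next step if it can,
in length-lexicographic order. Candidates are recognized using $K_s$. Each stage is
finite, and the construction up to stage $s$ is computable from $d$ and
$Z\restr_s$.

\subsection{Verification}
\begin{lem}\label{le:weight}
For any $Z$ and $d$, the tickets issued by a run of $P_j(\tau,\alpha)$ and its
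descendants have total weight at most $(1+1/k)^{j-1}\alpha$. If the run returns, its
pile has weight at least $\alpha$, and each ticket in the pile has at least $j$
candidates that extend $\tau$.
\end{lem}
\begin{proof}
This is clear for $j=1$. Consider a run of $P_{j+1}(\tau,\alpha)$ at any moment.
The most recent calls of its loops have goals that add up to at most
$\sum_\sigma\alpha\varepsilon_\sigma\leq\alpha/k$. Every other call has had its pile
accepted without bringing the score to $\alpha$, so the goals of these calls add up
to less than $\alpha$. The first claim follows by induction.

The accepted piles are disjoint, and by induction each weighs at least the amount
that it adds to the score. So a returned pile has weight at least $\alpha$. A
ticket accepted by the loop for $\sigma$ has $j$ candidates that extend $\sigma$,
and another that extends $\tau$ but not $\sigma$.
\end{proof}

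\begin{lem}\label{le:param}
Let $Z=R$ and let $d$ be sufficiently large. Then $X\restr_n$ is a candidate for
every issued ticket of length $n$, and the initial run never returns.
\end{lem}
\begin{proof}
Let $T_d$ be the set of tickets issued with parameter $d$ on at least one oracle.
These sets are uniformly c.e., and $(\rho,n,r)\in T_d$ is issued on $Z$ exactly when
$\rho\prec Z$. Hence $\sum_{(\rho,n,r)\in T_d}2^{-|\rho|-r}$ is the average over
$Z$ of the total weight issued on $Z$. By Lemma \ref{le:weight} this is at most
$(1+1/k)^{k-1}/4<1$. So there is a constant $c_2$, independent of $d$, with
\[
K(n,\rho)\leq|\rho|+r+2\log d+c_2\qquad\text{for all $(\rho,n,r)\in T_d$.}
\]
The tickets issued on $R$ have their lengths in $W^R$. By \eqref{eq:resp} the first
claim therefore holds when $d\geq 2\log d+c_1+c_2$.

Let $b$ be the sum in \eqref{eq:ample}. If $\eta$ is a candidate for $(\rho,n,r)$
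then $2^{-r}\leq 2^{d}\,2^{|\rho|-K(\eta,\rho)}$. Suppose that the initial run
returns, and add these inequalities over all tickets in its pile and all their
candidates. Distinct tickets have distinct lengths, so no pair $(\eta,\rho)$ is
repeated. By Lemma \ref{le:weight} we get $k/4\leq2^db$. Since $k=4^d$, this is
false when $2^d>4b$.
\end{proof}

From now on $Z=R$, and $d$ is fixed as in Lemma \ref{le:param}.

\begin{lem}\label{le:golden}
There is a run of some $P_j(\tau,\alpha)$ with $j>1$ and $\tau\prec X$ which never
returns, is never cancelled, and satisfies the following for all
$\sigma\succeq\tau$.
\begin{itemize}
\item[(i)] The loop for $\sigma$ accepts fewer than $1/\varepsilon_\sigma$ piles.
\item[(ii)] The loop for $\sigma$ receives a pile that waits forever if and only if
$\sigma\prec X$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the runs $P_j(\tau,\alpha)$ with $\tau\prec X$ that never return and are
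never cancelled. The initial run is one of them. Choose one with $j$ least.

A run of $P_1(\tau,\alpha)$ that is never cancelled issues a ticket, because $W^R$
is infinite and only finitely many runs have their turn before it. If
$\tau\prec X$, it then returns by Lemma \ref{le:param}. Hence $j>1$. The score of
the chosen run stays below $\alpha$, which gives (i).

Neither the chosen run nor any of its ancestors returns, so the runs that it calls
are never cancelled. If $\sigma\prec X$, then every call made by the loop for
$\sigma$ returns, by the minimality of $j$. By (i), one of the returned piles is
never accepted. Now suppose that $\sigma\not\prec X$. Any ticket in a pile returned
to this loop has some length $n\geq|\sigma|$, and its candidate $X\restr_n$ extends
$\tau$ but not $\sigma$. So the pile is eventually accepted.
\end{proof}

Fix such a run, the \emph{golden run}. To decide whether $\sigma\succeq\tau$ is a
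prefix of $X$, it is enough to know, for each $i\leq1/\varepsilon_\sigma$, whether
the loop for $\sigma$ receives an $i$th pile and whether it accepts an $i$th pile.
This is a computable list of $\Sigma^0_1(R)$ questions. Hence $X\leq_{tt}R'$.

\subsection{Listing the cone}
Now assume that $R$ is $\Delta^0_2$ and low$_2$. By Martin's theorem there is a
function $g\leq_T\emptyset'$ with $g(s)\geq s$ that dominates all $R$-computable
functions. Let $m\leq_T\emptyset'$ be nondecreasing, with $m(s)>s$ and
$K_{m(s)}(\eta,\rho)=K(\eta,\rho)$ whenever $|\eta|,|\rho|\leq s$. Neither function
depends on $X$ or $d$. Below, piles are those returned to the loops of the golden
run, the \emph{level} of a pile is the length of the string of its loop, and `at
stage $s$' means at the end of that stage. A ticket issued by stage $s$ has
$n,|\rho|\leq s$. Therefore:
\begin{equation}\label{eq:never}
\parbox{10cm}{A pile that is waiting at stage $s$ is accepted by stage $m(s)$ or
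is never accepted.}
\end{equation}

Let $F(s)$ be the least stage $u\geq s$ at which there is a waiting pile of each
level $\ell$ with $|\tau|\leq\ell\leq s$. This function is $R$-computable, and it
is total by Lemma \ref{le:golden}(ii). Choose $a\geq|\tau|$ such that
$F(s)\leq g(s)+a$ for all $s$. Given $\ell\geq|\tau|$, define
\begin{equation}\label{eq:iter}
N=k\,2^{3\ell+1},\qquad s_0=\ell,\qquad s_{i+1}=m(g(s_i)+a).
\end{equation}

\begin{lem}\label{le:read}
The string $X\restr_\ell$ is the only string of length $\ell$ whose loop has the
same pile waiting at stages $s_N$ and $m(s_N)$.
\end{lem}
\begin{proof}
For each $i<N$ choose a pile of level $\ell$ that is waiting at stage $F(s_i)$.
By \eqref{eq:never}, if it is ever accepted then this happens at a stage in
$(s_i,s_{i+1}]$. These $N$ intervals are disjoint, and by
Lemma \ref{le:golden}(i) fewer than $2^\ell\cdot k\,2^{2\ell+1}=N$ piles of level
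$\ell$ are accepted. So one of the chosen piles waits forever, and in particular it
waits at $s_N$ and at $m(s_N)$. Conversely, any pile that waits at both stages
waits forever by \eqref{eq:never}. By Lemma \ref{le:golden}(ii), the string of its
loop is a prefix of $X$.
\end{proof}

For arbitrary numbers $d\geq1$, $w$ and $a$, define a set $X_{d,w,a}$ as follows.
On input $x$, put $\ell=x+a+1$ and compute $s_N$ by \eqref{eq:iter}. Carry out the
construction with oracle $R$ and parameter $d$ up to stage $m(s_N)$. Suppose that
the $w$th run to be called has exactly one loop, with a string $\sigma$ of length
$\ell$, in which the same pile is waiting at stages $s_N$ and $m(s_N)$. Then output
$\sigma(x)$. In all other cases output $0$.

This procedure always halts and uses only $R$, $g$ and $m$. So the family
$(X_{d,w,a})$ is uniformly computable in $\emptyset'$. Its definition does not
involve $X$, and by Lemma \ref{le:read} it contains $X$. Since $X\leq_K A$ was
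arbitrary, $A$ satisfies (c). This proves Theorem \ref{th:small}.

\section{Joins, approximations and generic sets}\label{se:appl}
\subsection{Joins}
Day and Miller \cite{DM} proved that for every $\Delta^0_2$ set $A$ which is not
$K$-trivial there is a low random set $R$ with $A\oplus R\equiv_T\emptyset'$.

\begin{proof}[Proof of Theorem \ref{th:join}]
Suppose that $A$ is $K$-trivial and $X_0\oplus X_1\leq_K A\oplus B$. By
\eqref{eq:basic} with $v=n$, for $i=0,1$ we have
\[
K(X_i\restr_n)\lep K(A\restr_n,B\restr_n)
\lep K(B\restr_n)+K(A\restr_n)-K(n)\lep K(B\restr_n).
\]
So each member of $\cone(A\oplus B)$ is the join of two members of $\cone(B)$, and
(c) passes from $B$ to $A\oplus B$.

Suppose that $A$ is not $K$-trivial. If $A$ is not $\Delta^0_2$, take
$B=\emptyset$. Otherwise take $R$ from the theorem of Day and Miller, and let $B$ be
a sparse code of $R$. In both cases $B$ satisfies (c), in the second case by
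Corollary \ref{co:random}. But $A\oplus B$ is either not $\Delta^0_2$ or not
low$_2$, so it fails (c) by Theorem \ref{th:small}(i).
\end{proof}

\subsection{Approximations}
Call a set \emph{$f$-c.e.} if it has a computable approximation that starts from
$\emptyset$ and changes at most $f(n)$ times on each argument $n$.

\begin{coro}
Let $f$ be computable and nondecreasing. Conditions \textup{(a)}, \textup{(b)} and
\textup{(c)} are equivalent for all $f$-c.e.\ sets if and only if $f$ is bounded.
The equivalence also fails for some difference of two left-c.e.\ reals.
\end{coro}
\begin{proof}
If $f$ is bounded, Corollary \ref{co:cea} applies. Suppose that $f$ is unbounded.
Let $R$ be superlow and random, so that $R$ is $q$-c.e.\ for some computable $q$.
Choose an increasing computable $h$ with $h(k)\geq2^{k+1}$, $f(h(k))\geq q(k)$ and
$q(k)2^{-h(k)}\leq2^{-k}$. The corresponding sparse code of $R$ is $f$-c.e. By
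Corollary \ref{co:random} it satisfies (b), and it fails (a). Read as a binary
expansion, its approximation has finite total variation. Adding the upward and the
downward moves separately expresses it as a difference of two left-c.e.\ reals.
\end{proof}

\subsection{Generic sets}
The counterexamples so far depend on a particular way of coding a set. In fact
they can fill a whole Turing degree.

\begin{thm}
There is a low set $G$ which is not $K$-trivial, such that every $B\leq_T G$
satisfies \textup{(c)}.
\end{thm}
\begin{proof}
There is a low Demuth random set \cite[Section 3.6]{Nbook}, and every Demuth random
set computes a $1$-generic set \cite[Theorem 3.2]{BP}. Relativize these facts to a
low random set $R_0$. We obtain a set $R_1$, random relative to $R_0$, such that
$R=R_0\oplus R_1$ is low and computes a set $G$ that is $1$-generic relative to
$R_0$. By van Lambalgen's theorem $R$ is random. By genericity there are infinitely
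many $n$ for which the second half of $G\restr_{2n}$ is $R_0\restr_n$. For these we
have $n\lep K(G\restr_{2n})$, so $G$ is not $K$-trivial.

Let $B=\Phi^G$. For each string $\sigma$, search for an extension on which $\Phi$
converges at all arguments below $\#\sigma$, and let $\widehat\sigma$ be the first
one found, if any. The set
\[
L=\{\#\sigma\mid \text{$\widehat\sigma$ is defined and $\widehat\sigma\prec G$}\}
\]
is c.e.\ in $G$, hence in $R$. For $n=\#\sigma\in L$, the string
$B\restr_n=\Phi^{\widehat\sigma}\restr_n$ is obtained from $n$ by a fixed partial
computable function. So $B$ is $K$-trivial along $L$. For each $\ell$, every prefix
of $G$ has an extension in the c.e.\ set $\{\widehat\sigma\mid|\sigma|\geq\ell\}$,
so by $1$-genericity $G$ has a prefix in this set. Hence $L$ is infinite, and $B$
satisfies (c) by Theorem \ref{th:small}(ii).
\end{proof}

\end{document}
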